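\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title[Unit equations in four variables]{Unit equations in four variables with exponentially many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a subgroup of $\CC^\times$ of rank $r$. By a theorem of Evertse, Schlickewei and Schmidt, the number of nondegenerate solutions of $x_1+\dots+x_n=1$ in $\Gamma$ is at most exponential in $r$. We prove that exponential growth does occur for every $n \geq 4$, already for groups of $S$-units in totally real fields. Bloom, Sawin, Schildkraut and Zhelezov had shown this for sufficiently large $n$. We also prove that for $n \geq 7$ the finite places in $S$ can be taken to lie over a fixed set of rational primes. The cases $n=2$ and $n=3$ remain open.
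\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a subgroup of $\CC^\times$ of finite rank and let $n \geq 2$. The unit equation in $n$ variables is
\begin{align} \label{unit:eq}
x_1+\dots+x_n=1, \qquad x_1,\dots,x_n \in \Gamma.
\end{align}
A solution is \textbf{nondegenerate} if no nonempty subsum of the left side vanishes. Let $A_n(r)$ be the largest number of nondegenerate solutions as $\Gamma$ runs over the groups of rank at most $r$. Evertse, Schlickewei and Schmidt \cite[Theorem 1.1]{ESS} proved that
\begin{align} \label{ESS:bound}
A_n(r) \leq \exp\left((6n)^{3n}(nr+1)\right).
\end{align}
For $n=2$, bounds of this shape go back to Evertse \cite{Evertse} and to Beukers and Schlickewei \cite{BS}. The dependence on $n$ was improved by Amoroso and Viada \cite{AV}. All of these bounds are exponential in $r$, and it is a basic question whether they have to be.

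The classical lower bounds come from $S$-units in $\QQ$ and are subexponential. Erd\H{o}s, Stewart and Tijdeman \cite{EST} showed that $\log A_2(r) \gg (r/\log r)^{1/2}$, and Konyagin and Soundararajan \cite{KS} raised this to $r^{2-\sqrt{2}-\varepsilon}$. For general $n$, Evertse, Moree, Stewart and Tijdeman \cite{EMST} obtained $r^{1-1/n}(\log r)^{-1/n}$. Recently Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} used the units of fields in a class field tower to produce exponentially many solutions once $n$ exceeds a sufficiently large absolute constant.

In this paper we show that four variables are enough. To our knowledge this is the first exponential lower bound for a small number of variables.

\subsection{Four variables}

For a number field $K$ and a finite set $S$ of places containing the infinite ones, let $\OO_{K,S}^\times$ be the group of $S$-units. Our first main theorem is the following:

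\begin{thm} \label{thm:main}
Let $n \geq 4$. There is a $c_n>0$ such that for every sufficiently large integer $s$ one can find a totally real number field $K$ and a set $S$ of $s$ places of $K$ for which \eqref{unit:eq} has at least $\exp(c_ns)$ nondegenerate solutions in $\Gamma=\OO_{K,S}^\times$.
\end{thm}

The group $\OO_{K,S}^\times$ has rank $s-1$ and embeds in $\RR^\times$. Together with \eqref{ESS:bound} this determines the order of growth of $\log A_n(r)$:

\begin{cor} \label{cor:main}
For each $n \geq 4$ one has $\log A_n(r) \asymp_n r$ as $r \to \infty$. The same is true if only subgroups of $\RR^\times$ are allowed. \qed
\end{cor}

\subsection{A fixed set of rational primes}

The set $S$ in Theorem \ref{thm:main} contains some primes that are chosen by the pigeonhole principle, and their residue characteristics may vary with $K$. These primes can be removed at the cost of three more variables. This is our second main theorem:

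\begin{thm} \label{thm:fixed}
Let $n \geq 7$. There is a positive integer $N$ such that for every sufficiently large power $d$ of $2$ one can find a totally real field $K$ of degree $d$ for which \eqref{unit:eq} has at least $\exp(d/5)$ nondegenerate solutions in $\Gamma=\OO_K[1/N]^\times$.
\end{thm}

For sufficiently large $n$, exponentially many solutions are obtained in \cite{BSSZ} with $N=1$. Our argument needs the finite places and says nothing about $\OO_K^\times$ itself.

\subsection{The method and its limit} \label{ssec:method}

We describe the argument informally. The units of $K$ are only logarithmically dense among its integers, so many of them must be added before the pigeonhole principle forces two sums to agree. We work instead with integers composed of small primes, in a tower where a positive proportion of the primes $p \leq y$ have residue degree two. The logarithm of the root discriminant can then be kept below $y^{1/2+\varepsilon}$. For a suitable $X$, exponential in the degree, this yields about $X^{\theta}$ such integers of norm at most about $X$, where $\theta$ is any number less than $\frac14$.

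Towers with prescribed split primes are standard \cite{TV,HMR}. They underlie the recent counterexamples to Erd\H{o}s's unit distance conjecture, where primes of residue degree two have also been exploited; see \cite{Sawin}.

There are $X^{4\theta}$ sums of four of our integers and about $X$ possible values, so the pigeonhole principle just fails. To get past this we adapt the device of Konyagin and Soundararajan \cite{KS} from two summands over $\QQ$ to four summands over $K$. We keep only those sums that are divisible by an ideal $\fm$ which is itself composed of small primes, and we pigeonhole on the complementary divisor. The Cauchy--Schwarz inequality supplies such sums as long as $\fm$ has norm below $X^\theta$, and the freedom in $\fm$ is worth a factor $X^{\theta^2}$. The condition becomes
$$
4\theta+\theta^2>1,
$$
and this holds for $\theta$ close to $\frac14$.

\begin{rem}
We do not settle the cases $n=2$ and $n=3$. Heuristically, a supply of $X^\theta$ integers should give $X^{(n+1)\theta-1}$ solutions in $n$ variables. For $\theta<\frac14$ the exponent is negative when $n \leq 3$. We therefore expect that these cases require different fields, and not merely a better counting argument.
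\end{rem}

\subsection{Outline of the paper}

Section \ref{sec:prelim} contains three elementary lemmas. The fields are constructed in \S \ref{sec:tower}. In \S \ref{sec:count} we carry out the counting argument in an arbitrary totally real field, keeping track of the degree and the discriminant. Theorem \ref{thm:main} is deduced in \S \ref{sec:four} and Theorem \ref{thm:fixed} in \S \ref{sec:fixed}.

\section{Notation}

Throughout, $K$ is a totally real number field of degree $d$ with ring of integers $\OO_K$ and discriminant $\Delta_K$. Its root discriminant is
$$
\delta:=\Delta_K^{1/d}.
$$
Ideals are nonzero, and they are integral unless called fractional. We write $\Nm \fa$ for the absolute norm of $\fa$ and $(x)$ for the fractional ideal generated by $x \in K^\times$. A fractional ideal is \textbf{supported on} a set $\PP$ of prime ideals if it is a product of integer powers of members of $\PP$.

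We use without comment the inequality $\binom{P}{a} \geq (P/a)^a$ for $1 \leq a \leq P$.

\section{Preliminaries} \label{sec:prelim}

We need bounds for the number of ideals that are uniform in the field.

\begin{lem} \label{lem:ideals}
For $Z \geq 1$ and $\eta>0$ one has
$$
\sum_{\Nm \fa \leq Z}1 \leq 2^dZ^2 \qquad \textrm{and} \qquad \sum_{\Nm \fa \leq Z}\frac{1}{\Nm \fa} \leq (1+\eta^{-1})^dZ^{\eta}.
$$
\end{lem}

\begin{proof}
At most $d$ prime ideals lie over a rational prime $p$, and each has norm at least $p$. Comparing Euler products gives
$$
\zeta_K(1+\eta) \leq \zeta(1+\eta)^d \leq (1+\eta^{-1})^d.
$$
The first sum is at most $Z^2\zeta_K(2)$ and the second is at most $Z^\eta\zeta_K(1+\eta)$.
\end{proof}

The next lemma turns ideals into elements. It allows us to avoid any discussion of class numbers or regulators.

\begin{lem} \label{lem:elements}
Let $\mathcal{A}$ be a nonempty set of ideals of norm at most $X$. There are an ideal $\fc$ with $\Nm \fc \leq \delta^{d/2}$ and a set $L \subset \OO_K-\{0\}$ with $|L| \geq (2\delta)^{-d}|\mathcal{A}|$ such that
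\begin{enumerate}
\item the map $\alpha \mapsto (\alpha)\fc^{-1}$ is an injection of $L$ into $\mathcal{A}$, and
\item every conjugate of every $\alpha \in L$ has absolute value at most $\delta^{1/2}X^{1/d}$.
\end{enumerate}
\end{lem}

\begin{proof}
An ideal $\fa \in \mathcal{A}$ is a lattice of covolume $\delta^{d/2}\Nm \fa$ in $\RR^d$. By Minkowski's theorem it contains an $\alpha_{\fa} \neq 0$ whose conjugates are at most $\delta^{1/2}(\Nm \fa)^{1/d}$ in absolute value. Then $(\alpha_{\fa})=\fa\fc_{\fa}$ with $\Nm \fc_{\fa} \leq \delta^{d/2}$. By Lemma \ref{lem:ideals} there are at most $(2\delta)^d$ possibilities for $\fc_{\fa}$. Let $\fc$ be the most frequent one and let $L=\{\alpha_{\fa}:\fc_{\fa}=\fc\}$.
\end{proof}

Finally, one can always increase the number of variables.

\begin{lem} \label{lem:pad}
Let $1 \leq j \leq n$. Suppose that $\Gamma \leq K^\times$ contains all nonzero integers of absolute value at most $2^n+1$. If the unit equation in $j$ variables has $M$ nondegenerate solutions in $\Gamma$, then the unit equation in $n$ variables has at least $2^{j-n}M$.
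\end{lem}

\begin{proof}
By induction we may assume that $n=j+1$. Given a nondegenerate solution $x$ and an integer $1 \leq \lambda \leq 2^{j+1}$, consider the solution
$$
(x_1,\dots,x_{j-1},(1+\lambda)x_j,-\lambda x_j).
$$
A subsum containing both or neither of the last two entries is a subsum of $x$. There are $2^j$ other subsums, and each vanishes for at most one $\lambda$. Thus the new solution is nondegenerate for at least half of the values of $\lambda$. Consequently some $\lambda$ works for at least half of the $x$, and for fixed $\lambda$ distinct $x$ give distinct solutions.
\end{proof}

\section{A tower with many primes of degree two} \label{sec:tower}

We recall three classical facts. Let $F$ be a real quadratic field, and let $G$ be the Galois group of the maximal pro-$2$ extension of $F$ that is unramified at all places, including the infinite ones. By class field theory the minimal number $\rho$ of generators of $G$ is the $2$-rank of the class group of $F$.

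\begin{enumerate}
\item[(a)] (Genus theory) If at least $m$ primes ramify in $F$, then $\rho \geq m-2$.
\item[(b)] (Shafarevich) The group $G$ has a pro-$2$ presentation with $\rho$ generators and at most $\rho+2$ relations. Here $2$ is the dimension of $\OO_F^\times/\OO_F^{\times 2}$ over $\mathbb{F}_2$. See \cite[Chapter 11]{Koch}.
\item[(c)] (Golod--Shafarevich \cite{GS}, in the form due to Gasch\"utz and Vinberg) If a nontrivial finite $2$-group has minimal number of generators $\rho$, then every pro-$2$ presentation of it on $\rho$ generators has more than $\rho^2/4$ relations. See \cite[Chapter 7]{Koch}.
\end{enumerate}

\begin{prop} \label{prop:tower}
Let $y$ be sufficiently large. There are a real number $\delta$ and a set $T$ of primes $p \leq y$, with
$$
\log \delta \ll y^{1/2}\log y \qquad \textrm{and} \qquad |T| \geq \frac{y}{5\log y},
$$
that have the following property. For every power $d \geq 2$ of $2$ there is a totally real field $K$ of degree $d$ and root discriminant $\delta$ in which each $p \in T$ is a product of $d/2$ distinct prime ideals of norm $p^2$. The implied constant is absolute.
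\end{prop}

\begin{proof}
Let $m=\lceil 3y^{1/2}\rceil$ and let $D$ be the product of the first $m$ primes greater than $5$. Chebyshev's bounds give $\log D \ll y^{1/2}\log y$.

There are $(\frac12+o(1))y/\log y$ odd primes $p \leq y$ with $p \equiv \pm 2 \pmod 5$ and $p \nmid D$. For such a prime $5$ is a quadratic nonresidue, so $p$ is inert in exactly one of $\QQ(\sqrt{D})$ and $\QQ(\sqrt{5D})$. Let $F$ be one of these two fields in which at least half of these primes are inert, and let $T$ be the set of those that are. Then $|T| \geq y/(5\log y)$. The root discriminant $\delta$ of $F$ is at most $(20D)^{1/2}$.

Define $G$ and $\rho$ as above, so that $\rho \geq m-2$ by (a). For $p \in T$ the prime ideal $p\OO_F$ is principal. It therefore splits completely in the Hilbert class field, and its Frobenius elements lie in the Frattini subgroup of $G$. Choose one Frobenius element for each $p \in T$ and let $G_T$ be the quotient of $G$ by the closed normal subgroup that they generate. The minimal number of generators of $G_T$ is still $\rho$. By (b) it has a presentation on $\rho$ generators with at most
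$$
\rho+2+|T| \leq \rho+2+y \leq \rho^2/4
$$
relations; the last inequality holds because $\rho \geq 3y^{1/2}-2$ and $y$ is large. By (c), $G_T$ is infinite.

An infinite pro-$2$ group has open subgroups of every $2$-power index. Let $K$ be the fixed field of an open subgroup of $G_T$ of index $d/2$. The extension $K/F$ is unramified at all places, so $K$ is totally real and has root discriminant $\delta$. For $p \in T$ the prime $p\OO_F$ has norm $p^2$ and splits completely in $K$.
\end{proof}

\section{Sums with a large smooth divisor} \label{sec:count}

In this section $K$ is any totally real field. Let $\PP$ be a set of $P$ prime ideals of $K$, each of norm at most $Y$. Let $a$ and $b$ be integers between $1$ and $P$, and put
\begin{align} \label{LZ}
\Lambda:=(2\delta)^{-d}\binom{P}{a} \qquad \textrm{and} \qquad Z:=(4\delta^{1/2})^dY^a.
\end{align}
The following proposition is the main step in the proof of both theorems:

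\begin{prop} \label{prop:count}
Let $\eta>0$ and assume that
\begin{align} \label{hyp}
\Lambda \geq 30 \cdot 16^a\,Y^b.
\end{align}
Then there are ideals $\fc$ and $\fu$ of norm at most $Z$, and a set $\XX \subset (K^\times)^4$ of nondegenerate solutions of $x_1+x_2+x_3+x_4=1$, such that
\begin{align} \label{count}
|\XX| \geq \frac{\Lambda^4\binom{P}{b}}{2 \cdot 16^a(1+\eta^{-1})^dZ^{1+\eta}}
\end{align}
and such that $(x_i)\fu\fc^{-1}$ is supported on $\PP$ for every $x \in \XX$ and every $i$.
\end{prop}

We prove this after two lemmas. Apply Lemma \ref{lem:elements} with $X=Y^a$ to the set of products of $a$ distinct members of $\PP$. This produces an ideal $\fc$ with $\Nm\fc \leq Z$ and a set $L$ with $|L| \geq \Lambda$.

Proportional quadruples of elements of $L$ will lead to the same solution. The first lemma lets us avoid them at a small cost.

\begin{lem} \label{lem:ratios}
There is a set $\Pi \subset L \times L$ with $|\Pi| \geq 4^{-a}|L|^2$ on which the map $(\alpha,\beta) \mapsto \alpha/\beta$ is injective.
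\end{lem}

\begin{proof}
Consider the solutions of $\alpha/\beta=\alpha'/\beta'$ in $L$, and fix $\alpha$ and $\beta'$. The ideal $(\alpha')\fc^{-1}$ is a squarefree divisor of $(\alpha\beta')\fc^{-2}$, which has at most $2a$ prime factors. Hence there are at most $4^a$ choices for $\alpha'$, and each determines $\beta$. The equation therefore has at most $4^a|L|^2$ solutions. By the Cauchy--Schwarz inequality there are at least $|L|^4/(4^a|L|^2)$ distinct ratios, and we choose one pair for each.
\end{proof}

Let $W$ be the set of quadruples $\alpha=(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ such that $(\alpha_1,\alpha_2)$ and $(\alpha_3,\alpha_4)$ lie in $\Pi$ and no nonempty subsum of
$$
v(\alpha):=\alpha_1+\alpha_2-\alpha_3-\alpha_4
$$
vanishes. In particular $v(\alpha) \neq 0$ for $\alpha \in W$. By part (2) of Lemma \ref{lem:elements},
\begin{align} \label{v:bound}
\Nm (v(\alpha)) \leq Z.
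\end{align}

\begin{lem} \label{lem:congruence}
Assume \eqref{hyp}. For every ideal $\fm$ with $\Nm \fm \leq Y^b$ one has
$$
|\{\alpha \in W: v(\alpha) \in \fm\}| \geq \frac{|L|^4}{2 \cdot 16^a\,\Nm \fm}.
$$
\end{lem}

\begin{proof}
Sort the pairs in $\Pi$ by the residue class of their sum in $\OO_K/\fm$. By the Cauchy--Schwarz inequality the number of $\alpha \in \Pi \times \Pi$ with $v(\alpha) \in \fm$ is at least
$$
\frac{|\Pi|^2}{\Nm \fm} \geq \frac{|L|^4}{16^a\,\Nm \fm}.
$$
There are $15$ nonempty subsums, and the vanishing of any one of them determines one entry of $\alpha$ in terms of the others. Thus at most $15|L|^3$ elements of $\Pi \times \Pi$ lie outside $W$. By \eqref{hyp} this is at most half of the lower bound just obtained.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Let $\mathcal{M}$ be the set of products of $b$ distinct members of $\PP$. For an ideal $\fu$ let $R(\fu)$ be the number of pairs $(\alpha,\fm) \in W \times \mathcal{M}$ with
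\begin{align} \label{factor}
(v(\alpha))=\fm\fu.
\end{align}
By \eqref{v:bound}, this equation implies that $\Nm \fu \leq Z/\Nm \fm$. We weight each pair by $1/\Nm \fu$ and apply Lemma \ref{lem:congruence} to obtain
$$
\sum_{\Nm \fu \leq Z}\frac{R(\fu)}{\Nm \fu} \geq \sum_{\fm \in \mathcal{M}}\frac{\Nm \fm}{Z}\cdot\frac{|L|^4}{2 \cdot 16^a\,\Nm \fm} \geq \frac{\Lambda^4\binom{P}{b}}{2 \cdot 16^aZ}.
$$
By Lemma \ref{lem:ideals} there is an ideal $\fu$ of norm at most $Z$ for which $R(\fu)$ is at least the right side of \eqref{count}.

Fix this $\fu$. To each pair $(\alpha,\fm)$ satisfying \eqref{factor} we attach
$$
x=\frac{1}{v(\alpha)}(\alpha_1,\alpha_2,-\alpha_3,-\alpha_4).
$$
The entries of $x$ sum to $1$, and $x$ is nondegenerate by the definition of $W$. The fractional ideal $(x_i)\fu\fc^{-1}=(\alpha_i)\fc^{-1}\fm^{-1}$ is supported on $\PP$.

It remains to check that $x$ determines $(\alpha,\fm)$. We have $x_1/x_2=\alpha_1/\alpha_2$ and $x_3/x_4=\alpha_3/\alpha_4$, so $x$ determines $\alpha$ by the choice of $\Pi$. Then \eqref{factor} determines $\fm$.
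\end{proof}

\section{Exponentially many solutions} \label{sec:four}

We now apply Proposition \ref{prop:count} to the fields of \S \ref{sec:tower}.

\begin{prop} \label{prop:four}
There are a finite set $T$ of rational primes and a constant $C$ with the following property. For every power $d \geq 2$ of $2$ there are a totally real field $K$ of degree $d$, ideals $\fc$ and $\fu$ of norm at most $e^{Cd}$, and a set $\XX \subset (K^\times)^4$ of at least $e^d$ nondegenerate solutions of $x_1+x_2+x_3+x_4=1$, such that each $(x_i)\fu\fc^{-1}$ is supported on the primes above $T$.
\end{prop}

\begin{proof}
Let $y$ be large, and take $\delta$, $T$ and $K$ from Proposition \ref{prop:tower}. Let $\PP$ be the set of primes of $K$ above $T$, so that $P=|T|d/2$ and we may take $Y=y^2$. Put
$$
w=\lceil y^{0.505}\rceil, \qquad a=5wd, \qquad b=wd, \qquad \eta=0.01.
$$
In this proof $o(1)$ denotes a quantity that tends to zero as $y \to \infty$, uniformly in $d$.

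Both $P/a$ and $P/b$ are at least $y^{0.495-o(1)}$. Since $\log \delta \ll y^{1/2}\log y$, each of $(2\delta)^d$, $(4\delta^{1/2})^d$, $30 \cdot 16^a$ and $(1+\eta^{-1})^d$ is of the form $y^{o(1)wd}$. Hence
\begin{align*}
\Lambda &\geq y^{(2.475-o(1))wd}, & \binom{P}{b} &\geq y^{(0.495-o(1))wd},\\
Z&=y^{(10+o(1))wd}, & 30 \cdot 16^aY^b&=y^{(2+o(1))wd}.
\end{align*}
Thus \eqref{hyp} holds for large $y$. Since
$$
4 \cdot 2.475+0.495-1.01 \cdot 10=0.295,
$$
the bound \eqref{count} gives $|\XX| \geq y^{(0.295-o(1))wd}$.

Now fix $y$, independently of $d$, so large that \eqref{hyp} holds and this lower bound is at least $e^d$. Then $T$, $\delta$ and $w$ are fixed as well, and $Z=e^{Cd}$ with $C=\log(4\delta^{1/2}y^{10w})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K$, $\fc$, $\fu$ and $\XX$ from Proposition \ref{prop:four}. Let $S_0$ consist of the infinite places of $K$, the places above $T$, the places above the primes $p \leq 2^n+1$, and the places dividing $\fc\fu$. An ideal $\fa$ has at most $\log \Nm\fa/\log 2$ prime divisors, so
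$$
|S_0| \leq C_nd, \qquad \textrm{where } C_n:=|T|+2^n+2+\frac{2C}{\log 2}.
$$
All entries of all elements of $\XX$ are $S_0$-units. By Lemma \ref{lem:pad}, equation \eqref{unit:eq} has at least $2^{4-n}e^d$ nondegenerate solutions in $S_0$-units.

Given a large $s$, let $d$ be the largest power of $2$ with $C_nd \leq s$, and enlarge $S_0$ to a set $S$ of exactly $s$ places. Since $d>s/(2C_n)$, the theorem follows with $c_n=1/(3C_n)$.
\end{proof}

\section{Removing the auxiliary primes} \label{sec:fixed}

In this section we prove Theorem \ref{thm:fixed}. The ideals $\fc$ and $\fu$ cancel when one equates two of the solutions in Proposition \ref{prop:four} and divides by one of the eight terms. The resulting relation might be degenerate, and the following lemma deals with this possibility.

\begin{lem} \label{lem:double}
Let $\Gamma \leq K^\times$ contain $-1$. Let $\XX$ be a set of $M$ nondegenerate solutions of $x_1+x_2+x_3+x_4=1$, all of whose entries lie in a single coset of $\Gamma$. If $M$ exceeds an absolute constant, then for some $j \in \{2,3,4\}$ the unit equation in $2j-1$ variables has at least $M^{1/4}/200$ nondegenerate solutions in $\Gamma$.
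\end{lem}

\begin{proof}
Call a set $\mathcal{Y}$ of $j$-tuples \textbf{admissible} if all entries lie in the given coset, all the tuples have the same sum, and no tuple has a vanishing nonempty subsum. Thus $\XX$ is admissible with $j=4$. An admissible set with $j=1$ has at most one element.

Let $\mathcal{Y}$ be a nonempty admissible set with $2 \leq j \leq 4$, and fix $x' \in \mathcal{Y}$. For $x \in \mathcal{Y}$ the $2j$ numbers
$$
x_1,\dots,x_j,-x_1',\dots,-x_j'
$$
sum to zero. Call $x$ good if no proper nonempty subsum of them vanishes. In that case
$$
\frac{1}{x_j'}(x_1,\dots,x_j,-x_1',\dots,-x_{j-1}')
$$
is a nondegenerate solution in $\Gamma$ of the unit equation in $2j-1$ variables. If at least half of the elements of $\mathcal{Y}$ are good, we obtain at least $|\mathcal{Y}|/2$ distinct solutions in this way.

Suppose instead that more than half are not good. For each such $x$ there is a relation
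$$
\sum_{i \in I}x_i=\sum_{i \in J}x_i'
$$
in which $I,J \subset \{1,\dots,j\}$ are not both empty and not both equal to the whole set. Admissibility shows that neither is empty. Applying this to the complementary relation shows that neither is the whole set. There are at most $14^2$ such pairs $(I,J)$, so one of them occurs for at least $|\mathcal{Y}|/400$ tuples $x$.

On these tuples the sum over $I$ and the sum over the complement of $I$ are both constant. Their projections to $I$ and to its complement therefore form two admissible sets of shorter tuples. One of the two has at least $|\mathcal{Y}|^{1/2}/20$ elements.

Start with $\mathcal{Y}=\XX$ and repeat this step. For large $M$ it cannot reach length one, so the first alternative occurs after at most two shortenings. At that point $|\mathcal{Y}| \geq 20^{-3/2}M^{1/4} \geq M^{1/4}/100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
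Take $T$, $K$ and $\XX$ from Proposition \ref{prop:four}, and put
$$
N=(2^n+1)!\prod_{p \in T}p, \qquad \Gamma=\OO_K[1/N]^\times.
$$
The integer $N$ does not depend on $d$. The quotient of any two entries of elements of $\XX$ generates a fractional ideal supported on the primes above $T$, so all the entries lie in one coset of $\Gamma$.

By Lemma \ref{lem:double}, a unit equation in at most seven variables has at least $e^{d/4}/200$ nondegenerate solutions in $\Gamma$. By Lemma \ref{lem:pad}, the equation in $n$ variables has at least $2^{-n}e^{d/4}/200$. This exceeds $e^{d/5}$ for large $d$.
\end{proof}

\end{document}
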